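# Hopf bands in arborescent plumbings and real Schur roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a plumbing of positive Hopf bands along a tree $T$. We prove that a Hopf band in $S$ is determined up to isotopy by its homology class, and that this class is, up to sign, a real Schur root of a quiver with underlying graph $T$. We deduce that the Hopf bands form finitely many monodromy orbits if and only if $T$ is spherical or affine, and we classify them in these cases. This answers a question of Misev and removes the knot hypothesis from his theorem on hyperbolic trees.

## 1. Introduction

Let $T$ be a finite plane tree with $n$ vertices. Let $S=S_T\subset S^3$ be the corresponding plumbing of positive Hopf bands, and let $\varphi$ be its monodromy. We identify an embedded positive Hopf band with its core. Thus a *Hopf band* is an unknotted simple closed curve in $S$ with surface framing $-1$.

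Write $\mathscr C_1(S)$ for the set of oriented Hopf bands up to isotopy in $S$, and $C_1(S)$ for its image in $H_1(S;\mathbb Z)$. Put $q(x)=-\operatorname{lk}(x,x^+)$, so that $C_1(S)\subset q^{-1}(1)$. The tree is *spherical* if $q$ is positive definite (types $A,D,E$), *affine* if $q$ is semidefinite but not definite (types $\tilde D,\tilde E$), and *hyperbolic* otherwise.

### Previous results

To my knowledge, the best results for general trees are those of Misev [M1]:

* $C_1(S)$ is finite if and only if $T$ is spherical, and then $C_1(S)=q^{-1}(1)$.
* For $T=\tilde D_4$, the set $C_1(S)$ consists of finitely many monodromy orbits.
* If $T$ is hyperbolic and $\partial S$ is a knot, then $C_1(S)$ consists of infinitely many orbits.

Misev asks whether the second statement holds for every affine tree. The difficulty is that larger affine trees have infinitely many orbits of simple closed curves with $q=1$, and one must decide which are unknotted. He also records a question of Dehornoy: is every Hopf band obtained from one of the plumbed bands by successively applying monodromies of subtrees?

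On the level of isotopy, [M2] characterises the spherical trees by finiteness of the set of cutting arcs that preserve fibredness. Unknotted curves on certain genus one Seifert surfaces are classified in [DKSTT].

### New results

Choose a root of $T$ and plumb each child on the positive side of its parent. This loses no generality (§2.1). The cores $\gamma_v$ give a basis $(e_v)$ of $H_1(S)=\mathbb Z^n$. Let $Q$ be the quiver obtained by directing each edge from the parent $p$ to the child $c$. Its Euler form is
$$\langle x,y\rangle=\sum_v x_vy_v-\sum_{p\to c}x_py_c,\qquad\text{and}\qquad q(x)=\langle x,x\rangle .$$
A representation $M$ of $Q$ is *exceptional* if $\dim\operatorname{End}M=1$ and $\operatorname{Ext}^1(M,M)=0$. Its dimension vector is then called a *real Schur root*.

For $d\in\mathbb N^n$, let $\alpha_d$ be the multicurve obtained from $d_v$ parallel copies of each $\gamma_v$ by resolving all intersections according to the orientations.

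**Theorem A.** *Let $T$ be any finite plane tree. Every Hopf band in $S$, suitably oriented, is isotopic in $S$ to $\alpha_d$ for a real Schur root $d$. In particular, $\mathscr C_1(S)\to C_1(S)$ is a bijection.*

**Theorem B.**

1. *If $T$ is spherical, each solution of $q(x)=1$ is represented by exactly one oriented Hopf band up to isotopy.*
2. *Let $T$ be affine, and let $\delta$ be the positive generator of the radical of $q$. Then $C_1(S)$ consists exactly of the real Schur roots and their negatives. Explicitly,*
$$C_1(S)=\{x\in q^{-1}(1):\ \langle\delta,x\rangle\neq0\ \text{ or }\ -\delta\le x\le\delta\}.$$
*The isotopy classes of unoriented Hopf bands form exactly $2n-2$ monodromy orbits, of which $n$ are infinite and $n-2$ are finite.*
3. *If $T$ is hyperbolic, then $C_1(S)$ consists of infinitely many orbits, whatever the number of components of $\partial S$. Moreover, infinitely many real Schur roots are not represented by Hopf bands.*

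Inequalities between vectors are coordinatewise. In part 1 only the uniqueness is new. Part 2 answers Misev's question affirmatively.

**Corollary C.** *Every Hopf band is obtained from some $\gamma_v$ by successively applying monodromies of subtrees, extended by the identity, and their inverses. If $T$ is spherical or affine, all the intermediate curves can be taken to be Hopf bands.*

This answers Dehornoy's question in the form just stated. For hyperbolic $T$, I do not claim that the intermediate curves are Hopf bands, and I do not obtain a closed formula for $C_1(S)$. In that case Theorem A reduces membership in $C_1(S)$ to the triviality of one explicit knot.

The proof has two main steps. A right-veering argument shows that every Hopf band is some $\alpha_d$. We then show that the linearised Legendrian contact homology of $\alpha_d$ computes $\operatorname{End}$ and $\operatorname{Ext}^1$ of a representation of $Q$ of dimension $d$.

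The statement is suggested by the known description of the Fukaya–Seidel category of a tree plumbing by quiver representations (see [Sh]), which we do not use. Related computations of Chekanov–Eliashberg algebras appear in [NR] for satellites and in [EL] for plumbings.

## 2. Preliminaries

The case $n=1$ is trivial, so assume $n\ge2$. Write $t_\beta$ for the right-handed Dehn twist along $\beta$, and $t_v=t_{\gamma_v}$. Subtrees are connected subgraphs.

### 2.1. A planar model

Orient the cores so that all parent–child intersections have the same sign. The abstract oriented surface with its cores is then determined by the cyclic order of the intersections along each core.

The monodromy is the product of the $t_v$, in an order that records the sides on which the bands are plumbed [St]. Since $T$ is a tree, all such products are conjugate [Bo, Ch. V, §6.1, Lemme 1]. Fibre surfaces in $S^3$ with conjugate monodromies are isotopic, so the choice of sides does not matter.

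For each vertex $v$, draw an oriented figure-eight curve $\gamma_v$ in the plane. It has a double point $a_v$, a counterclockwise lobe $L_v$ and a clockwise lobe $R_v$. For each child $c$ of $p$, let $L_c$ overlap $R_p$ in a small lens. Allow no other overlaps between different figure-eights. By drawing children small, we can arrange them along $\partial R_p$ in any prescribed order.

Each lens looks as follows, with both curves directed downwards.

```
   γ_p  \     /  γ_c
         \   /
          b_c
         /   \
   R_p  | lens|  L_c
         \   /
          o_c
         /   \
   γ_p  /     \  γ_c
```

The curve $\gamma_p$ arrives from the northwest, follows the east side of the lens, and leaves to the southwest. The curve $\gamma_c$ arrives from the northeast, follows the west side, and leaves to the southeast.

Let $G$ be the resulting directed plane graph and $U$ a regular neighbourhood of it. The components of $\mathbb R^2\setminus U$ are called *faces*. Every edge of $G$, except the sides of the lenses, borders the unbounded face.

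Thicken each $\gamma_v$ to an immersed annulus, and glue the annuli along the squares at the points $o_c$ only. This gives an oriented surface $S$ with an immersion $\pi:S\to\mathbb R^2$ whose image is $U$. We call the squares at the $o_c$ *plumbing squares*, and those at the $a_v$ and $b_c$ *crossing squares*.

Give each bounded face $f$ a weight $m_f>0$, so that each lens has weight $1/n$ and each lobe has total weight $1$. Choose a 1-form $\theta_f$ on $\mathbb R^2$ such that $d\theta_f\ge0$ is supported in $f$ and has integral $1$. Put $\theta^0=\sum m_f\theta_f$. The form $\pi^*\theta^0$ is closed and has zero period on every core. Hence
$$\pi^*\theta^0=-dh$$
for a function $h$ on $S$.

By Stokes' theorem, $h$ drops by $1$ as we go counterclockwise around a lobe from $a_v$ to $a_v$. It drops by $1/n$ around a lens from $b_c$ to $b_c$. So $(\pi,h)$ embeds $S$ in $\mathbb R^3$. The crossing $a_v$ is negative. At $b_c$ the child passes over the parent, and the crossing is positive.

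Each annulus is therefore a positive Hopf band. Without changing any crossing, we can deform the height function so that the bands of $c$ and its descendants lie in $z\ge0$, the other bands lie in $z\le0$, and $S$ meets $z=0$ exactly in the square at $o_c$. Thus $S$ is the plumbing $S_T$, with children on the positive side.

The crossings give $\langle x,y\rangle=-\operatorname{lk}(y,x^+)$. Let $E$ be the matrix of $\langle\,,\rangle$ and let $\Phi=-E^{-1}E^\top$ be the Coxeter transformation. The usual formula for the monodromy in terms of the Seifert matrix gives $\varphi_*=-\Phi^{\pm1}$, where the exponent depends on conventions. Since $\varphi$ preserves knot types and framings,
$$C_1(S)\text{ is invariant under }\Phi^{\pm1}\text{ and under }x\mapsto -x.\tag{1}$$

### 2.2. Facts about quivers

We work over the algebraic closure of $\mathbb F_2$. By (Q2) below, any algebraically closed field gives the same real Schur roots. By duality, so does the opposite quiver. Put $(x,y)=\langle x,y\rangle+\langle y,x\rangle$. Fact (Q2) is from [CB2]; for the others see [CB1, DR].

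**(Q1)** For a representation $M=(V_v,\ f_c:V_p\to V_c)$, the map
$$\bigoplus_v\operatorname{End}V_v\to\bigoplus_{p\to c}\operatorname{Hom}(V_p,V_c),\qquad (X_v)\mapsto(X_cf_c-f_cX_p),$$
has kernel $\operatorname{End}M$ and cokernel $\operatorname{Ext}^1(M,M)$.

**(Q2)** A complete exceptional sequence is a sequence $(M_1,\dots,M_n)$ of exceptional representations with $\operatorname{Hom}(M_j,M_i)=\operatorname{Ext}^1(M_j,M_i)=0$ for $j>i$. Every exceptional representation belongs to one, and any two such sequences are related by mutations and their inverses. On dimension vectors up to sign, a mutation replaces an adjacent pair $(x,y)$ by $(y-(x,y)x,\ x)$.

**(Q3)** Let $P_v$ and $I_v$ be the dimension vectors of the indecomposable projectives and injectives. The $P_v$ form a basis, and $\Phi P_v=-I_v$. If $T$ is spherical, every solution of $q(x)=1$ has the form $\pm\Phi^kI_v$.

**(Q4)** Let $T$ be affine. Each solution of $q(x)=1$ is, up to sign, the dimension vector of a unique indecomposable representation.

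* The positive solutions with $\langle\delta,x\rangle\ne0$ are the vectors $\Phi^{-k}P_v$ and $\Phi^kI_v$, $k\ge0$. These are pairwise distinct real Schur roots.
* All other indecomposables lie in tubes. A tube of rank $r$ has regular simple objects with dimension vectors $s_j$, $j\in\mathbb Z/r$. These are cyclically permuted by $\Phi$ and have sum $\delta$. The indecomposables in the tube have dimension vectors $s_j+\dots+s_{j+l-1}$, $l\geq 1$, and are exceptional exactly when $l<r$.
* The sum of $r-1$ over all tubes is $n-2$.

### 2.3. Vanishing cycles and surgery

Number the vertices so that $\varphi=t_1\cdots t_n$. Either every parent precedes its children or every parent follows them. Let $\chi$ be $\langle\,,\rangle$ in the first case and its transpose in the second. Then $\chi$ is the Euler form of $Q$ or $Q^{\mathrm{op}}$, and the simple representations of that quiver, in this order, form an exceptional sequence.

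A *Hurwitz move* on a tuple of curves replaces an adjacent pair $(\beta,\beta')$ by $(t_\beta\beta',\beta)$ or by $(\beta',t_{\beta'}^{-1}\beta)$. It preserves the product of the twists. A *vanishing cycle* is an entry of a tuple obtained from $(\gamma_1,\dots,\gamma_n)$ by Hurwitz moves. Any entry can be moved, unchanged, to the first or the last position.

The next lemma is the standard comparison of Hurwitz moves with mutations.

**Lemma 1.** *Up to sign, the classes of vanishing cycles are exactly the real Schur roots. Each tuple $(\beta_1,\dots,\beta_n)$ as above satisfies $\chi(\beta_j,\beta_i)=0$ for $j>i$.*

*Proof.* The intersection form is $\pm(\chi-\chi^\top)$. Hence a twist along a curve of class $x$ acts by
$$y\mapsto y-\epsilon\,(\chi(x,y)-\chi(y,x))\,x$$
for a fixed sign $\epsilon$. For adjacent vertices $i<j$, the monodromy $t_it_j$ of their plumbing preserves $q$ on the span of $e_i,e_j$, and it sends $e_j$ to $e_j+\epsilon e_i$. So $\epsilon=1$. Hurwitz moves therefore act on classes as mutations do, and (Q2) applies. ∎

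**Lemma 2.** *If $\alpha$ is a Hopf band, the open book $(S,t_\alpha^{-1}\varphi)$ supports the tight contact structure on $S^1\times S^2$. If moreover $\alpha$ is the first or last entry of a tuple as above, then the quotient of $\pi_1(S)$ by the normal closure of the other entries is cyclic.*

*Proof.* The open book $(S,\varphi)$ is an iterated positive stabilisation of the disc, so it supports the standard contact structure on $S^3$. Since $[\alpha]\ne0$, we can realise $\alpha$ as a Legendrian curve on a page, with contact framing equal to the page framing. Contact $(+1)$-surgery on it is supported by $(S,t_\alpha^{-1}\varphi)$. For these facts see [Et].

A Legendrian unknot with $tb=-1$ is Legendrian isotopic to the standard one [EF]. Contact $(+1)$-surgery on the standard unknot gives the tight $S^1\times S^2$ [DGS].

The quotient in the second statement is the fundamental group of the Lefschetz fibration over the disc whose vanishing cycles are the other entries. Its total monodromy is conjugate to $t_\alpha^{-1}\varphi$, so its boundary is $S^1\times S^2$. It has only handles of index at most $2$, so the fundamental group of its boundary surjects onto its fundamental group. ∎

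## 3. Uniqueness in a homology class

Properly embedded arcs starting at a given point of $\partial S$, taken up to isotopy rel endpoints, are ordered from left to right. The order is that of the endpoints of their lifts to the universal cover, and mapping classes preserve it. A mapping class $\psi$ is *right-veering* if $\xi\le\psi(\xi)$ for every arc $\xi$.

Products of right-handed twists are right-veering, and so is the monodromy of every open book supporting a tight contact structure [HKM]. Hence $t_\beta^{-1}\varphi$ is right-veering when $\beta$ is a vanishing cycle and, by Lemma 2, when $\beta$ is a Hopf band.

**Proposition 3.** *Let $\beta$ be a noncontractible simple closed curve such that $t_\beta^{-1}\varphi$ is right-veering. Then $\beta$, suitably oriented, has class $d\ge0$ and is isotopic to $\alpha_d$.*

*Proof.* The sides of the plumbing squares cut $S$ into squares and rectangles. Isotope $\beta$ so that it never leaves a piece by the side through which it entered. In the universal cover, a lift of $\beta$ then meets a lift of a side at most once.

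Fix adjacent vertices $u,v$, named so that $\varphi=\psi\,t_v\,\psi'$ with $t_u$ a factor of $\psi'$. Identify their plumbing square with $[0,1]^2$, preserving orientation, so that $\gamma_v$ is horizontal and $\gamma_u$ is vertical. Let $\xi$ be the left side and $\sigma$ the bottom side, both directed away from the corner $o=(0,0)\in\partial S$.

The only core met by $\xi$ is $\gamma_v$, and the only core met by $\sigma$ is $\gamma_u$. So $\psi'(\xi)=\xi$ and $\psi(\sigma)=\sigma$. The arc $t_v(\xi)$ runs inside the annulus of $v$, whose boundary contains $\sigma$. It meets $\sigma$ only at $o$ and starts to its left. Therefore
$$\varphi(\xi)=\psi t_v(\xi)<\psi(\sigma)=\sigma.\tag{2}$$

Suppose that an arc of $\beta$ in the square cuts off the corner $o$. We claim that $t_\beta(\xi)\ge\sigma$.

Lift $\xi$ and $\sigma$ to arcs $\tilde\xi,\tilde\sigma$ with a common initial point, and let $x$ be the endpoint of $\tilde\xi$. Let $\tilde\beta_1,\dots,\tilde\beta_m$ be the lifts of $\beta$ crossed by $\tilde\xi$, in order. Let $g_i$ be the primitive deck translation along $\tilde\beta_i$ towards the right. The lift of $t_\beta(\xi)$ ends at $g_1\cdots g_mx$.

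The lines $\tilde\beta_i$ cut off nested boundary intervals containing $x$, and $g_i$ moves the points of the $i$-th interval to the right. Hence $g_1\cdots g_mx\ge g_1x$. By assumption, $\tilde\sigma$ is the next lifted side that $\tilde\beta_1$ crosses to the right of $\tilde\xi$. The arc $g_1\tilde\xi$ crosses $\tilde\beta_1$ further to the right and does not cross $\tilde\sigma$. So $g_1x$ equals the endpoint of $\tilde\sigma$ or lies to its right. This proves the claim.

The claim and (2) give $t_\beta^{-1}\varphi(\xi)<\xi$, a contradiction. Thus $\beta$ does not cut off $(0,0)$. Rotating the square by a half-turn shows that it does not cut off $(1,1)$ either.

Each plumbing square therefore has a pair of opposite forbidden corners, independent of $\beta$. To identify them, consider $\alpha_{e_p+e_c}$. It has $q=1$ and a three-crossing diagram with signs $-,-,+$, so it is a Hopf band. It cuts off the east and west corners at $o_c$. Hence the forbidden corners are north and south.

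Consequently every arc of $\beta$ in a plumbing square joins an incoming side to an outgoing side, and $\beta$ can be oriented to follow the directions of the cores everywhere. Its class $d$ is then nonnegative, and each rectangle along $\gamma_v$ contains exactly $d_v$ strands. In each square there is only one way to join the incoming strands to the outgoing strands by disjoint arcs. So $\beta$ is isotopic to $\alpha_d$. ∎

With Lemma 1 this gives the following.

**Corollary 4.** *The map $d\mapsto\alpha_d$ is a bijection from the real Schur roots to the isotopy classes of unoriented vanishing cycles.*

## 4. The class of a Hopf band is a real Schur root

Suppose that $\alpha=\alpha_d$ is a Hopf band. By Proposition 3, Theorem A follows once we show that $d$ is a real Schur root.

Divide $U$ into plumbing squares, crossing squares, and one rectangle for each edge of $G$. The diagram $\pi(\alpha)$ consists of parallel strands in each rectangle and a grid in each crossing square. It has $d_v^2$ crossings over $a_v$ and $d_pd_c$ crossings over $b_c$.

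### 4.1. A Legendrian knot with this diagram

The curve $\pi(\alpha)$ is a directed cycle, so it is nonzero in $H_1(U)$. It therefore has nonzero winding number about some bounded face $f$. Choose $\lambda\in\mathbb R$ with $\int_{\pi(\alpha)}(x\,dy-\lambda\theta_f)=0$, and put
$$\theta=\theta^0+s\,(x\,dy-\lambda\theta_f)$$
for small $s>0$. Then $d\theta=\rho\,dx\wedge dy$ with $\rho\ge s$. All areas below are measured with $d\theta$.

The diffeomorphism $\Psi(x,y)=(x,\int_0^y\rho(x,t)\,dt)$ satisfies $\theta=\Psi^*(-y\,dx)+dg$ for some function $g$. Thus $(\Psi,z+g)$ identifies $dz+\theta$ with the standard contact form $dz-y\,dx$.

Since $\int_{\pi(\alpha)}\theta=0$, the diagram has a closed Legendrian lift $\Lambda$, given by $dz=-\theta$. We may take $z=h+O(s)$ along it. For small $s$ it has the same crossings as $\alpha$. So $\Lambda$ is unknotted, and
$$tb(\Lambda)=\text{writhe}=-q(d)=-1.$$
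By [EF], $\Lambda$ is the standard Legendrian unknot.

We recall Chekanov's algebra [Ch]; see also [EN]. It is the free unital $\mathbb F_2$-algebra on the crossings. Consider orientation-preserving immersed polygons with boundary on the diagram and convex corners at crossings. A corner is *positive* if the counterclockwise boundary jumps there from the lower strand to the upper one, and *negative* otherwise. Adjacent quadrants at a crossing have opposite signs. Call a polygon *admissible* if it has exactly one positive corner. The differential $\partial a$ is the sum, over admissible polygons with positive corner $a$, of the products of their negative corners.

An augmentation is a graded unital algebra map $\varepsilon$ to $\mathbb F_2$ with $\varepsilon\partial=0$. Substituting $x+\varepsilon(x)$ for each generator $x$ and taking the linear part of $\partial$ gives the linearised complex. Chekanov's theorem says that the set of isomorphism classes of linearised homologies is a Legendrian isotopy invariant. The standard unknot has one generator and zero differential. Hence:
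$$\Lambda\text{ has an augmentation whose linearised homology has total dimension }1.\tag{3}$$

### 4.2. The admissible polygons

By §2.1, the positive quadrants over $a_v$ point towards the lobes. Those over $b_c$ point north and south.

**Lemma 5.** *For small $s$, the boundary of an admissible polygon runs once counterclockwise around a single lobe $L_v$ or $R_v$, with its positive corner over $a_v$. It passes each lens of that lobe along one of the two sides. It has a negative corner at that lens exactly when it takes the side not belonging to $\gamma_v$, and it has no other corners. Conversely, each closed path of this form in the diagram bounds exactly one admissible polygon.*

*Proof.* Let $u:\Delta\to\mathbb R^2$ be admissible. A *cross-cut* is a segment across an edge rectangle, parallel or equal to one of its ends. A *neck* is a properly embedded arc in $\Delta$ that $u$ maps homeomorphically onto a subsegment of a cross-cut.

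*Step 1: there are no necks.* A neck would cut off a subdisc $\Delta'$ with no positive corner. Along a cross-cut we have $\theta=-dh+O(s)$, and at the ends of the neck $z=h+O(s)$. Stokes' theorem gives
$$0<\operatorname{area}(\Delta')=O(s)-\sum_{\text{corners of }\Delta'}(\text{height difference at the crossing}).$$
The constant in $O(s)$ does not depend on the polygon. All height differences, and the areas of all faces, are at least $1/n-O(s)$. So for small $s$, the disc $\Delta'$ has no corner at a crossing, and its area is smaller than that of any face.

The multiplicity of $u|_{\Delta'}$ is constant on each face, so $u(\Delta')\subset U$. But $u(\partial\Delta')$ consists of part of a cross-cut and a nonconstant path along the diagram without corners. That path follows the directions of $G$ throughout, or opposes them throughout. Hence $u(\partial\Delta')$ is nonzero in $H_1(U)$, a contradiction.

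*Step 2: the boundary never runs along an edge of $G$ with the unbounded face on its left.* Start at a boundary point over the middle of an edge, and lift the cross-cut leftwards into $\Delta$. There is no neck, so the lift reaches the end of the cross-cut. Thus $u$ covers the face on the left, which must be bounded.

*Step 3: each passage through a crossing square has at most one corner.* Use coordinates in which the square and its grid are parallel to the axes. A component of the preimage of the square is an immersed flat surface with straight sides and convex right angles, so it is a rectangle. If it contains two corners of $\Delta$, then three or four of its sides lie on strands. With three, the remaining side is a neck. With four, there are two positive corners. Both cases are impossible.

*Step 4: following the boundary.* The boundary now determines a closed edge path in $G$. At each crossing it goes straight or turns left. At each $o_c$ it passes from north to south or from south to north.

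At $a_v$ it must turn, by Step 2, and this corner is positive. At a lens, Step 2 allows it to enter only from the northeast or southwest, and to leave only to the northwest or southeast.

Suppose it enters from the northeast. At $b_c$ it either goes straight onto the west side, or turns through a negative corner onto the east side. In both cases it then leaves to the southeast.

Suppose it enters from the southwest. If it goes up the west side, it must turn at $b_c$ through a negative corner and leave to the northwest. If it goes up the east side, it may go straight and leave to the northwest. The only alternative is to turn through a positive corner and come down the west side. It would then leave to the southeast and reach $a_c$, producing a second positive corner. So this alternative does not occur.

Hence the boundary stays with one lobe. It goes around once, since each circuit contributes a positive corner. Conversely, a path of the stated form is a simple closed counterclockwise curve with convex corners, so it bounds exactly one polygon. ∎

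### 4.3. The differential

Number the strands along each edge from left to right. Let $A_v$ be the $d_v\times d_v$ matrix of crossings over $a_v$, with rows indexed by the strands entering $R_v$. Let $B_c$ be the $d_p\times d_c$ matrix of crossings over $b_c$, with rows indexed by the strands along $\gamma_p$.

The connections in the plumbing square at $o_c$ are described by a permutation matrix
$$w=\begin{pmatrix}w^{pp}&w^{pc}\\ w^{cp}&w^{cc}\end{pmatrix}.$$
Its rows are the incoming strands and its columns are the outgoing strands, grouped by the core they follow. Define
$$r_c=w^{pp}+B_cw^{cp},\qquad \ell_c=(w^{cc})^\top+(w^{pc})^\top B_c ,$$
and put $\ell_v=I$ when $v$ is the root.

Read in the direction of the cores, the paths past the lens in Lemma 5 are counted by $r_c$ for the lobe $R_p$, and by $\ell_c^\top$ for the lobe $L_c$. Paths around $R_v$ lead from a row index of $A_v$ to a column index. Paths around $L_v$ lead from a column index to a row index.

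We may let the generators commute, since this changes neither augmentations nor linearisations. If $c_1,\dots,c_k$ are the children of $v$ in their order along $\gamma_v$, starting from $a_v$, then Lemma 5 gives
$$\partial B_c=0,\qquad \partial A_v=\ell_v+r_{c_1}\cdots r_{c_k}.\tag{4}$$
An empty product is $I$, and matrices of size zero are allowed.

Take an augmentation $\varepsilon$ as in (3). By (4), the linearised complex is a single linear map, from the span of the entries of the $A_v$ to the span of the entries of the $B_c$. The dimensions of its kernel and cokernel have sum $1$ and difference $q(d)=1$. So the map is surjective. Its transpose is the derivative at $\varepsilon$ of the polynomial map $(B_c)\mapsto(\partial A_v)$. **This derivative is therefore injective.**

### 4.4. The representation

From now on $B_c$, $r_c$ and $\ell_c$ denote their values under $\varepsilon$. Thus $\ell_v=r_{c_1}\cdots r_{c_k}$ for every $v$.

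We first show that all $r_c$ and $\ell_c$ are invertible. If $\ell_p$ is invertible, then so is $r_c$ for each child $c$ of $p$. By induction from the root, it suffices to deduce that $\ell_c$ is invertible. Consider
$$(I\ \ B_c)\,w=(r_c\ \ *),\qquad (B_c^\top\ \ I)\,w=(*\ \ \ell_c^\top).$$
These two matrices have orthogonal row spaces, because $ww^\top=I$ and $B_c+B_c=0$. Let $\eta$ be a row vector with $\eta\,\ell_c^\top=0$. Then $\eta\,(B_c^\top\ \ I)w=(\zeta\ \ 0)$ for some $\zeta$, and orthogonality gives $r_c\zeta^\top=0$. So $\zeta=0$, and hence $\eta=0$.

Each row of $w$ has a single nonzero entry, so $(w^{cc})^\top w^{cp}=0$ and $(w^{pc})^\top w^{pp}=0$. It follows that $\ell_cw^{cp}=(w^{pc})^\top r_c$. We may therefore put
$$F_c=w^{cp}r_c^{-1}=\ell_c^{-1}(w^{pc})^\top .$$
A variation $\dot B_c$ produces the variations $\dot r_c=\dot B_cF_cr_c$ and $\dot\ell_c=\ell_cF_c\dot B_c$.

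For the $j$-th child $c=c_j$ of a vertex, put $g_c=r_{c_1}\cdots r_{c_{j-1}}$ and
$$f_c=\ell_cF_cg_c^{-1},\qquad Y_c=g_c\dot B_c\ell_c^{-1}.$$
The substitution $\dot B_c\mapsto Y_c$ is invertible. The derivative of $\partial A_v$, multiplied on the right by $\ell_v^{-1}$, is
$$\ell_vF_v\dot B_v\ell_v^{-1}+\sum_{v\to c}g_c\dot B_cF_cg_c^{-1}\;=\;f_vY_v+\sum_{v\to c}Y_cf_c,$$
where the first term is omitted at the root. So the map
$$(Y_c)_c\longmapsto\Big(f_vY_v+\sum_{v\to c}Y_cf_c\Big)_v$$
is injective. Its transpose under the trace pairing is $(X_v)\mapsto(X_cf_c+f_cX_p)$, which is therefore surjective.

The $d_c\times d_p$ matrices $f_c$ define a representation $M$ of $Q$ with dimension vector $d$. We are in characteristic $2$, and surjectivity persists over the algebraic closure. So (Q1) gives $\operatorname{Ext}^1(M,M)=0$ and $\dim\operatorname{End}M=q(d)=1$. Thus $d$ is a real Schur root, and Theorem A is proved. ∎

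## 5. Spherical and affine trees

**Proof of Theorem B(1) and B(2).** The vector $I_v$ is the indicator function of the path $T'$ from the root to $v$. As a vector for $T'$, it is also the projective vector of the root. By (Q3), the Coxeter transformation of $T'$ sends it to $-e_{\mathrm{root}}$. Hence $I_v\in C_1(S_{T'})\subset C_1(S)$ by (1). Applying (1) again gives
$$\pm\Phi^kI_v\in C_1(S)\qquad\text{for all }k\in\mathbb Z.\tag{5}$$
For spherical $T$ these are all the solutions of $q=1$, which recovers Misev's result. Theorem A gives the uniqueness.

Let $T$ be affine. By (5), (Q3) and (Q4), every solution of $q(x)=1$ with $\langle\delta,x\rangle\ne0$ lies in $C_1(S)$. Any other real Schur root has the form $d=s_j+\dots+s_{j+l-1}$, in a tube of rank $r>l$.

Choose a leaf $v$ with $\delta_v=1$, so that $T-v$ is spherical. Since $\sum s_i=\delta$, exactly one $s_i$ is nonzero at $v$. As $l<r$, some translate $\Phi^kd$ omits this $s_i$ and is supported on $T-v$. It lies in $C_1(S_{T-v})$ by the spherical case, so $d\in C_1(S)$.

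With Theorem A, this shows that the unoriented Hopf bands correspond bijectively to the real Schur roots. A positive solution of $q=1$ in a tube has $l\neq r$, and it has $l<r$ exactly when it is at most $\delta$. This gives the displayed formula for $C_1(S)$.

Modulo sign, the monodromy acts as $\Phi^{\pm1}$. The vectors in (5) form $n$ infinite orbits. A tube of rank $r$ contributes one finite orbit for each $l=1,\dots,r-1$. By (Q4) there are $n-2$ of these in total. ∎

**Proof of Corollary C.** By Theorem A and Corollary 4, every Hopf band is a vanishing cycle. Induction on Hurwitz moves, using $t_{g\gamma}=gt_\gamma g^{-1}$, shows that each vanishing cycle is the image of a core under a word in the $t_v^{\pm1}$. Each $t_v$ is the monodromy of a one-vertex subtree.

In the spherical and affine cases, the proof above reaches each class, up to sign, from a core by powers of the monodromies of an increasing chain of subtrees. Each intermediate curve is a Hopf band. By Theorem A, the last one is isotopic to the given band. ∎

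## 6. Hyperbolic trees

Let $T$ be hyperbolic. As in [M1], we use the fact that it contains a proper affine subtree $T'$. Let $\delta$ be the radical vector of $T'$, extended by zero. If $x$ is any projective vector of $T'$, then Theorem B(2) gives
$$x+N\delta\in C_1(S_{T'})\subset C_1(S)\qquad\text{for all }N\ge0.\tag{6}$$

### 6.1. Infinitely many orbits

The quadratic form $J(x)=q(x-\Phi x)$ is invariant under $\Phi$ and under sign, so it is invariant under $\varphi_*$. Put $\zeta=(E+E^\top)\delta$. Then $\delta-\Phi\delta=E^{-1}\zeta$, and so
$$J(\delta)=\zeta^\top E^{-1}\zeta .$$

The vector $\zeta$ is negative at the vertices outside $T'$ that are adjacent to $T'$, and zero elsewhere. In particular $\zeta\neq 0$. The entries of $E^{-1}$ count directed paths in $Q$, so they are nonnegative and equal to $1$ on the diagonal. Hence $J(\delta)>0$.

It follows that $J(x+N\delta)\to\infty$, so the classes (6) lie in infinitely many orbits.

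### 6.2. Knotted real Schur roots

We find infinitely many real Schur roots whose curves are knotted. By Theorem A, these roots do not lie in $C_1(S)$.

Let $y\notin T'$ be a vertex adjacent to some $i\in T'$. A real Schur root of a subtree is one of $T$, with the same associated curve. So we may assume $T=T'\cup\{y\}$. Write $S'=S_{T'}$, and let $D\subset S'$ be the square along which the band of $y$ is plumbed.

Let $d=x+N\delta$ be as in (6). Then $\alpha=\alpha_d\subset S'$ is both a Hopf band and a vanishing cycle of $S'$. It crosses $D$ exactly $m=d_i$ times, always in the same direction.

Since $y$ is a leaf, we can commute $t_y$ to one end of the product $\varphi$. Hurwitz moves within $S'$ then give a tuple
$$(\gamma_y,\alpha,\boldsymbol\beta)\qquad\text{or}\qquad(\boldsymbol\beta,\alpha,\gamma_y),$$
where $\boldsymbol\beta$ is a list of curves in $S'$. Two more moves give, respectively,
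$$(\kappa,\alpha',\boldsymbol\beta)\qquad\text{or}\qquad(\boldsymbol\beta,\alpha',\kappa),$$
with $\alpha'=t_y^{\pm1}\alpha$ and $\kappa=t_{\alpha'}^{\pm1}\gamma_y$. The mutation formula gives $[\alpha']=d+me_y$. By Corollary 4, $\kappa$ is the curve associated with the real Schur root
$$md+(m^2-1)e_y .\tag{7}$$
These roots are distinct for distinct $N$. We show that $\kappa$ is knotted for a suitable $x$ and all large $N$.

Define $\lambda_d:H_1(S')\to\mathbb Z$ to be $\chi(\,\cdot\,,d)$ in the first case and $\chi(d,\,\cdot\,)$ in the second. It vanishes on $\boldsymbol\beta$ by Lemma 1, and $\lambda_d(d)=1$. The group $\pi_1(S')/\langle\!\langle\boldsymbol\beta\rangle\!\rangle$ is cyclic by Lemma 2. So $\lambda_d$ identifies it with $\mathbb Z=\langle\mu\rangle$.

Use $D$ as base point, so that $\pi_1(S)=\pi_1(S')*\langle y\rangle$, where $y$ also denotes the loop $\gamma_y$. The passages through $D$ divide $\alpha$ into $m$ loops. Let $k_1,\dots,k_m$ be their values under $\lambda_d$; these have sum $1$. The twist along $\gamma_y$ inserts $y$ at each passage. Therefore
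$$\pi_1(S)/\langle\!\langle\alpha',\boldsymbol\beta\rangle\!\rangle=\langle\mu,y\mid\mu^{k_1}y\,\mu^{k_2}y\cdots\mu^{k_m}y\rangle .$$

Suppose that $\kappa$ is unknotted. By Lemma 2 this group is cyclic, and it has infinite abelianisation, so it is $\mathbb Z$. We use two classical facts.

* If a one-relator group with nontrivial relator is free, then the relator is primitive (Whitehead; see [LS, Prop. II.5.10]).
* A cyclically reduced primitive word in a free group of rank two does not contain both a generator and its inverse (Nielsen; see [CMZ]).

Our relator is cyclically reduced, so all $k_j\ge0$. Hence
$$\text{every sum of at most }m\text{ cyclically consecutive }k_j\text{ equals }0\text{ or }1.\tag{8}$$

Choose a component $\omega$ of the multicurve $\alpha_\delta\subset S'$ that passes through $D$. It exists because $\delta_i>0$, and its class is nonzero. The projective vectors form a basis and $\chi$ is nondegenerate, so we can choose $x$ with $\lambda_x(\omega)\ne0$. Then $\lambda_d(\omega)=\lambda_x(\omega)+N\lambda_\delta(\omega)$ is nonzero for all large $N$.

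For large $N$, the curve $\alpha$ has a subarc from $D$ to $D$ that follows $\omega$ twice. To see this, note that at each plumbing square the incoming strands, listed from left to right, join the outgoing strands in the same order. Suppose that strand $k$ of $\alpha_\delta$ in one rectangle continues as strand $k'$ in another. Then a strand of $\alpha_{x+N\delta}$ numbered $N(k-\frac12)+O(1)$ in the first rectangle continues into the second, with number $N(k'-\frac12)+O(1)$. Two circuits of $\omega$ take a fixed number of such steps, which proves the assertion.

This subarc consists of a bounded number of the loops, fewer than $m$ when $N$ is large. Its value $2\lambda_d(\omega)$ is even and nonzero, contradicting (8). So $\kappa$ is knotted, and Theorem B is proved. ∎

**Example.** Let $T$ be the star with five leaves, rooted at its centre, and take $d=(3;1,1,1,1)$ on $\tilde D_4$. Then $\lambda_d(b)=3b_0-2(b_1+\dots+b_4)$. The three loops of $\alpha_d$ each go once around the centre, and they visit one, one and two leaves. Their values are $1,1,-1$, which violates (8). By (7), the real Schur root $(9;3,3,3,3,8)$ is not the class of a Hopf band.
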